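# Gauge theories from almost-commutative manifolds: a proof by logarithmic derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boeijink and van den Dungen proved that a principal almost-commutative manifold over a simply connected spin 4-manifold describes a classical gauge theory. We give a short proof that uses neither the classification of finite spectral triples nor any decomposition into matrix blocks. Gauge transformations are lifted to unitaries by means of one closed 1-form. The proof applies unchanged to real algebras. For complex algebras, it also shows that the optimal hypothesis on the base is that its first homology group is torsion-free.

## 1. Known results and what is new

The theorem in question is [1, Theorem 6.14], in the numbering of the arXiv version. Trivial bundles had been treated in [4], and bundles of full matrix algebras in [2]. As noted in [1], the identification of the gauge group in those papers needs a topological hypothesis. General real almost-commutative triples were studied in [3].

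The difficult step is to show that every gauge transformation of the principal bundle has the form $uJuJ^{-1}$ for a *global* unitary $u$. The proof in [1], which is the simplest I know of in the literature, runs as follows.

1. Put the finite triple in normal form, using the classification of Krajewski and Paschke–Sitarz and its extension to all KO-dimensions (Theorem 4.1, quoted there).
2. Compute the algebra $\{a: aJ=Ja^*\}$ with matrix units (Proposition 4.3).
3. Group the matrix blocks into connected classes and decompose the bundles accordingly (Definition 4.4, Corollary 4.5, §4.2.1).
4. Impose one determinant condition per class. Prove that the resulting group bundle maps onto the adjoint bundle with finite kernel (Proposition 4.11).
5. Lift sections through this covering (Corollary 2.22).

Van Suijlekom [5, Theorem 32] extended step 5 to $C^*$-bundles. There, the existence of a covering subbundle is a hypothesis.

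**The simplification.** We remove steps 1–4. Call a local lift $u$ *normalised* if $u^{-1}du$ is orthogonal to the Lie algebra of the kernel of $u\mapsto uJuJ^{-1}$. Normalised lifts exist locally by the Poincaré lemma and are unique up to constants, so they continue over a simply connected base. The kernel is never computed. We only need it to be central, which takes one line.

The other assertions of the theorem are direct computations, essentially those of [1, 4, 6]. They are proved in §4, so no result of [1] is assumed. We use only textbook facts about Lie groups, bundles, covering spaces and Dirac operators.

**Additional conclusions.** The proof allows real algebras, whereas [1] assumes complex ones. Section 5, which is not needed for the main theorem, determines the optimal topological hypothesis.

**Origin of the method.** For a full matrix algebra, our normalisation is the derivative of the determinant condition in [1]. Replacing a determinant by the trace of a logarithmic derivative is a classical idea; see [7]. In geometric terms, we use a flat connection on a central extension. Flat extensions and their lifting obstructions are studied in [8].

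## 2. Setting and statement

All maps and sections are smooth. Simply connected spaces are connected.

### Finite data

Let $V$ be a finite-dimensional complex Hilbert space. Let $A\subset\operatorname{End}V$ be a real or complex $*$-subalgebra containing the identity. Let $J_F$ be antiunitary, and let $\gamma_F$ be a self-adjoint involution commuting with $A$. Write $\widehat T=J_FTJ_F^{-1}$. We assume
$$
J_F^2=\varepsilon,\qquad J_F\gamma_F=\varepsilon''\gamma_FJ_F,\qquad [a,\widehat b\,]=0\quad(a,b\in A).
$$
The signs $(\varepsilon,\varepsilon'')$ are $(+,+)$, $(-,-)$, $(-,+)$, $(+,-)$ in KO-dimension $k=0,2,4,6$, respectively.

Let $U$ be the unitary group of $A$, and let $\mathfrak u$ be its Lie algebra of skew-adjoint elements. The formula
$$
\rho(u)=u\widehat u
$$
defines a homomorphism from $U$ onto a compact Lie group $G\subset U(V)$. The group $G$ commutes with $J_F$ and $\gamma_F$. The map $\rho:U\to G$ is a submersion, so it has local sections, and
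$$
\mathfrak g=\{a+\widehat a:a\in\mathfrak u\},\qquad
\rho(v)\,a\,\rho(v)^{-1}=vav^{-1}\quad(v\in U,\ a\in A).
\tag{1}
$$
The kernel $Z$ of $\rho$ is central: if $u\widehat u=1$, then $u=\widehat{u^*}$ commutes with $A$.

### Bundles

Let $P\to M$ be a principal $G$-bundle, and put $E=P\times_GV$. The bundles
$$
B=P\times_GA,\qquad \operatorname{Ad}P=P\times_GG,\qquad \operatorname{ad}P=P\times_G\mathfrak g,
$$
formed using conjugation, lie in $\operatorname{End}E$. Put $\mathcal B=\Gamma(B)$. The gauge group of $P$ is $\mathcal G(P)=\Gamma(\operatorname{Ad}P)$.

Connections on $P$ correspond bijectively to *$G$-connections* on $E$. These are the connections whose local forms, in trivialisations coming from $P$, take values in $\mathfrak g$. They form an affine space over $\Omega^1(M,\operatorname{ad}P)$.

The operators $J_F,\gamma_F$ induce operators $J_I,\gamma_I$ on $E$, and we also write $\widehat T=J_ITJ_I^{-1}$. A *mass matrix* is a self-adjoint $D_I\in\Gamma(\operatorname{End}E)$ such that
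$$
\widehat{D_I}=D_I,\qquad D_I\gamma_I=-\gamma_ID_I,\qquad [[D_I,a],\widehat b\,]=0\quad(a,b\in\mathcal B).
\tag{2}
$$
The data $(\mathcal B,\Gamma(E),D_I,\gamma_I,J_I)$ form a *massive even principal module*.

### Dirac operators

Let $M$ be a compact Riemannian spin 4-manifold, with spinor bundle $S$, chirality $\gamma_5$ and charge conjugation $J_M$. Both operators are parallel, they commute, and $J_M^2=-1$.

We absorb the factor $-i$ of [1] into Clifford multiplication $c$. The operators $c^\mu=c(dx^\mu)$ are then skew-adjoint, commute with $J_M$, and anticommute with $\gamma_5$. At each point, $c^1,\dots,c^4,\gamma_5$ are linearly independent.

Endomorphisms of $E$ and of $S$ act on $E\otimes S$ in the obvious way. For a $G$-connection $\nabla'$, coupled to the spin connection, and a self-adjoint $\Phi\in\Gamma(\operatorname{End}E)$, put
$$
D(\nabla',\Phi)=c^\mu\nabla'_\mu+\Phi\gamma_5 .
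$$
Fix a $G$-connection $\nabla$. The *principal almost-commutative manifold* consists of $\mathcal B$ and
$$
\mathcal H=L^2(E\otimes S),\qquad D=D(\nabla,D_I),\qquad \gamma=\gamma_I\gamma_5,\qquad J=J_I\otimes J_M .
$$
Its gauge group is
$$
\mathcal G=\{uJuJ^{-1}:u\in\mathcal B\text{ unitary}\}.
$$
For $T=D$ or $T=D_I$, let $\Omega_T$ be the space of finite sums $\sum a_j[T,b_j]$ with $a_j,b_j\in\mathcal B$. The *inner fluctuations* of $D$ are the operators $D+W+JWJ^{-1}$ with $W=W^*\in\Omega_D$.

The following is [1, Theorem 6.14], with the phrase "describes a classical gauge theory with gauge group $\mathcal G$" written out.

**Theorem 1.** *Suppose that $M$ is simply connected.*

**(a)** *$(\mathcal B,\mathcal H,D,\gamma,J)$ is a real even spectral triple of KO-dimension $4+k \pmod 8$.*

**(b)** *$\mathcal G=\mathcal G(P)$ as groups of operators on $\mathcal H$.*

**(c)** *The inner fluctuations of $D$ are exactly the operators*
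$$
D'=D(\nabla',\,D_I+\phi+\widehat\phi\,),
$$
*where the $G$-connection $\nabla'$ and the self-adjoint element $\phi\in\Omega_{D_I}$ are arbitrary and independent.*

**(d)** *Conjugation by $g\in\mathcal G(P)$ preserves the set of inner fluctuations and acts on $\nabla'$ by the usual gauge transformation. The quantities*
$$
\operatorname{Tr}f(D'/\Lambda)\qquad\text{and}\qquad \tfrac12\langle J\xi,D'\eta\rangle
$$
*are invariant under $(D',\xi,\eta)\mapsto(gD'g^{-1},g\xi,g\eta)$.*

In (d), $\Lambda>0$, the function $f$ decays fast enough for the trace to exist, and $\xi,\eta$ are $\gamma$-even vectors in the domain of $D$. The trace is the spectral action. When $4+k\equiv2 \pmod 8$, the bilinear form evaluated on Grassmann variables is the fermionic action.

## 3. Lifting gauge transformations

**Lemma 2.** *Let $P$ be a principal $G$-bundle over any simply connected manifold $M$. Every $g\in\Gamma(\operatorname{Ad}P)$ equals $u\widehat u$ for some unitary section $u$ of $B$.*

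*Proof.* **A closed 1-form.** Let $\mathfrak z$ be the Lie algebra of $Z$, and let $\tau:\mathfrak u\to\mathfrak z$ be the orthogonal projection for the inner product $\operatorname{Re}\operatorname{Tr}(a^*b)$. Conjugation by $v\in U$ is orthogonal and fixes $\mathfrak z$ pointwise. Hence $\tau(vav^{-1})=\tau(a)$, and differentiating in $v$ gives $\tau([a,b])=0$.

For a $U$-valued function $u$, define
$$
\theta(u)=\tau(u^{-1}du).
$$
Apply $\tau$ to the identities
$$
(uv)^{-1}d(uv)=v^{-1}(u^{-1}du)v+v^{-1}dv,\qquad d(u^{-1}du)=-u^{-1}du\wedge u^{-1}du .
$$
The values of the last 2-form are commutators, so
$$
\theta(uv)=\theta(u)+\theta(v),\qquad d\theta(u)=0.
\tag{3}
$$

By (1), a change of trivialisation of $P$ locally replaces a unitary section $u$ of $B$ by $vuv^{-1}$, for some $U$-valued function $v$. By (3), $\theta(vuv^{-1})=\theta(u)$. Thus $\theta$ is well defined on local unitary sections of $B$. A $Z$-valued function $z$ is such a section, since $Z$ is central, and $\theta(z)=z^{-1}dz$.

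Call a local unitary section $u$ a *normalised lift* if $u\widehat u=g$ and $\theta(u)=0$.

**Local existence.** Since $\rho$ has local sections, $g$ has a lift $u$ near any point. By (3) and the Poincaré lemma, $\theta(u)=dh$ on a smaller neighbourhood, for some $\mathfrak z$-valued function $h$. Then $ue^{-h}$ is a normalised lift.

**Uniqueness up to constants.** If $u$ is a normalised lift, any other lift is $uz$ with $z$ a $Z$-valued function. Since $\theta(uz)=z^{-1}dz$, this lift is normalised exactly when $z$ is locally constant.

The germs of normalised lifts therefore form a covering space of $M$, whose fibre is $Z$ with the discrete topology. As $M$ is simply connected, this covering has a section. That section is a global normalised lift. ∎

## 4. Proof of Theorem 1

**(a)** By (1), locally $\nabla_\mu=\partial_\mu+a_\mu+\widehat{a_\mu}$ on $E$, with $a_\mu$ taking values in $\mathfrak u$. So $\nabla$ is hermitian and commutes with $J_I$ and $\gamma_I$. Moreover, for $b\in\mathcal B$,
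$$
[\nabla_\mu,b]=\partial_\mu b+[a_\mu,b]
$$
is a local section of $B$.

A Dirac operator twisted by a hermitian connection on a compact manifold is self-adjoint on the Sobolev space $H^1$ and has compact resolvent [9, II §5 and III §5]. Adding the bounded self-adjoint term $D_I\gamma_5$ preserves both properties. Each $b\in\mathcal B$ preserves $H^1$, and
$$
[D,b]=[\nabla_\mu,b]\,c^\mu+[D_I,b]\,\gamma_5 .
\tag{4}
$$
This operator is bounded. Both $b$ and $[D,b]$ commute with $JaJ^{-1}=\widehat a$ for all $a\in\mathcal B$, by $[A,\widehat A\,]=0$ and (2).

Both summands of $D$ commute with $J$ and anticommute with $\gamma$, and $\gamma$ commutes with $\mathcal B$. Finally, $J^2=-\varepsilon$ and $J\gamma=\varepsilon''\gamma J$. These are the signs of KO-dimension $4+k$.

**(b)** We have $uJuJ^{-1}=u\widehat u$, so $\mathcal G\subset\mathcal G(P)$. Lemma 2 gives the reverse inclusion.

**(c)** We first show that
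$$
\Omega_D=\{\alpha_\mu c^\mu+\phi\gamma_5:\ \alpha\in\Omega^1(M,B),\ \phi\in\Omega_{D_I}\}.
\tag{5}
$$
Equation (4) gives the inclusion $\subset$, and shows that every $\phi$ occurs together with some $\alpha$. By a partition of unity, any $\alpha\in\Omega^1(M,B)$ is a finite sum $\sum a_j\,dh_j$, with $a_j\in\mathcal B$ and real functions $h_j$. Since $[D_I,h_j]=0$, we have $\sum a_j[D,h_j]=\alpha_\mu c^\mu$. So $\alpha$ can be changed freely while $\phi$ stays fixed. This proves (5).

By linear independence of the $c^\mu$ and $\gamma_5$, the operator $W=\alpha_\mu c^\mu+\phi\gamma_5$ is self-adjoint exactly when $\alpha_\mu^*=-\alpha_\mu$ and $\phi^*=\phi$. In that case,
$$
D+W+JWJ^{-1}=D(\nabla+\alpha+\widehat\alpha,\ D_I+\phi+\widehat\phi\,).
$$
By (1), the map $a\mapsto a+\widehat a$ is a surjection of vector bundles $P\times_G\mathfrak u\to\operatorname{ad}P$, and every such surjection splits. Hence $\alpha+\widehat\alpha$ ranges over $\Omega^1(M,\operatorname{ad}P)$. So $\nabla+\alpha+\widehat\alpha$ ranges over all $G$-connections.

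**(d)** For $g\in\mathcal G(P)$,
$$
gD(\nabla',\Phi)g^{-1}=D(g\nabla'g^{-1},\,g\Phi g^{-1}),
$$
and $g\nabla'g^{-1}$ is the usual gauge transform of $\nabla'$.

Now let $\Phi=D_I+\phi+\widehat\phi$, and write $g=u\widehat u$ using (b). Put
$$
\phi'=u(D_I+\phi)u^*-D_I=u\phi u^*+u[D_I,u^*].
$$
This is self-adjoint, and it lies in $\Omega_{D_I}$ by the Leibniz rule. By (2), $u$ commutes with $\widehat\phi$, and $\widehat u$ commutes with $\phi'$. Conjugating first by $u$ and then by $\widehat u$ gives
$$
D_I+\phi+\widehat\phi\ \longmapsto\ D_I+\phi'+\widehat\phi\ \longmapsto\ D_I+\phi'+\widehat{\phi'} .
$$
By (c), $gD'g^{-1}$ is again an inner fluctuation.

The operator $g$ is unitary, preserves $H^1$, and commutes with $J$ and $\gamma$. Hence the trace is invariant, and
$$
\langle Jg\xi,\,gD'g^{-1}g\eta\rangle=\langle gJ\xi,\,gD'\eta\rangle=\langle J\xi,D'\eta\rangle. \qquad ∎
$$

**Remark on the grading.** We took $\gamma_I$ to be induced by a fixed $\gamma_F$, as does the proof of [1, Lemma 6.3]. Definition 6.1 of [1] does not state this explicitly, but it is forced.

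Indeed, any grading allowed by that definition commutes, in each trivialisation, with $A$ and $\widehat A$, and hence with $G$. Its local expressions therefore agree on overlaps and define one function $\gamma_F:M\to\operatorname{End}V$. Then
$$
D\gamma+\gamma D=(\partial_\mu\gamma_F)\,c^\mu\gamma_5 ,
$$
so $D$ is odd exactly when $\gamma_F$ is constant. No other conclusion of Theorem 1 uses this constancy.

## 5. Complement: the optimal hypothesis

Simple connectivity was used only in Lemma 2. The uniqueness of normalised lifts shows how far it can be weakened.

**Theorem 3.** *For a compact connected manifold $M$, the following are equivalent.*

1. *$H_1(M;\mathbb Z)$ is torsion-free.*
2. *The conclusion of Lemma 2 holds for all finite data with $A$ complex and all principal $G$-bundles over $M$.*

Thus, for complex $A$, Theorem 1 holds whenever $H_1(M;\mathbb Z)$ is torsion-free, for example on $T^4$ and $S^1\times S^3$. No weaker condition on $M$ alone suffices.

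For full matrix algebras, the obstruction is classically described by torsion line bundles; see [10, 11]. The matrices $e_j$ below are the standard generators of a generalized Clifford algebra [12].

*Proof.* Let $\widetilde M$ be the universal cover. Given a homomorphism $\chi$ from $\pi_1(M)$ to a torus $Z$, call a map $z$ on $\widetilde M$ *$\chi$-equivariant* if $z(\delta x)=\chi(\delta)z(x)$ for all deck transformations $\delta$. We use the following fact.

> $(*)$ A $\chi$-equivariant map $z:\widetilde M\to Z$ exists if and only if $\chi$ is trivial on the torsion subgroup of $H_1(M;\mathbb Z)$.

Given $z$, write $z=e^h$ with $h:\widetilde M\to\mathfrak z$. The difference $p(\delta)=h(\delta x)-h(x)$ lies in the discrete set $\exp^{-1}\chi(\delta)$, so it is independent of $x$. Thus $\chi=e^p$ for a homomorphism $p$ into a vector space, and $p$ kills torsion.

Conversely, if $\chi$ kills torsion, it factors through a free abelian group. So $\chi=e^p$ for some homomorphism $p:\pi_1(M)\to\mathfrak z$. By de Rham's theorem, $p$ is the period map of a closed 1-form on $M$. A primitive $h$ of this form on $\widetilde M$ gives $z=e^h$. This proves $(*)$.

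**1 ⇒ 2.** For complex $A$, the kernel $Z$ is the unitary group of the central complex $*$-subalgebra $\{a\in A:\widehat a=a^*\}$. It is therefore a torus.

The proof of Lemma 2 gives a normalised lift $u$ of the pullback of $g$ to $\widetilde M$. Each deck translate of $u$ is another normalised lift, so it differs from $u$ by a constant in $Z$. Hence $u$ is $\chi$-equivariant for some homomorphism $\chi:\pi_1(M)\to Z$. Take $z$ from $(*)$. Then $uz^{-1}$ descends to $M$ and lifts $g$.

**2 ⇒ 1.** Suppose that $H_1(M;\mathbb Z)$ has torsion. Projection onto a cyclic summand of finite order $n\ge2$ gives a character $\chi:\pi_1(M)\to U(1)$ with $\chi^n=1$ that is nontrivial on torsion.

Choose a partition of unity $\psi_1,\dots,\psi_m$ subordinate to evenly covered connected open sets, and choose a sheet $O_j\subset\widetilde M$ over each set. Define $v_j=\chi(\delta)\psi_j$ on $\delta O_j$, and $v_j=0$ outside these sheets. Each $v_j$ is smooth and $\chi$-equivariant, and $v_j^n=\psi_j^n$.

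Put $\zeta=e^{2\pi i/n}$. Let $X,Y$ be the $n\times n$ shift and clock matrices, so that $X^n=Y^n=1$ and $YX=\zeta XY$. The matrices
$$
e_j=Y^{\otimes(j-1)}\otimes X\otimes1^{\otimes(m-j)}\in M_N(\mathbb C),\qquad N=n^m,
$$
satisfy $e_j^n=1$ and $e_le_j=\zeta e_je_l$ for $j<l$. By the $q$-binomial theorem, $yx=\zeta xy$ implies $(x+y)^n=x^n+y^n$. So, by induction, $w=\sum_jv_je_j$ satisfies
$$
w^n=\Big(\sum_j\psi_j^n\Big)1 .
$$
Thus $w$ is everywhere invertible, and $u=w(w^*w)^{-1/2}$ is a $\chi$-equivariant map $\widetilde M\to U(N)$.

Take $A=V=M_N(\mathbb C)$ with $A$ acting by left multiplication, $J_Fa=a^*$, $\gamma_F=1$, and $P$ trivial. Here $Z=U(1)$, so $g=\rho(u)$ descends to a gauge transformation on $M$. If $g$ had a lift $u'$ on $M$, then $u(u')^{-1}$ would be a $\chi$-equivariant map $\widetilde M\to U(1)$. This contradicts $(*)$. ∎
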